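# Large-$N$ expansion and singularities of complex-spacing-ratio distributions in non-Hermitian random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complex spacing ratios measure spectral correlations of non-Hermitian operators without unfolding. Here, we study their origin-conditioned distribution for Gaussian complex symmetric and complex self-dual matrices, which represent classes AI$^\dagger$ and AII$^\dagger$. In both classes, we prove that the distribution has an asymptotic expansion to all orders in $1/N$, in total variation. The $1/N$ term vanishes, so that the large-$N$ law is approached with error $O(N^{-2})$. In class AII$^\dagger$, explicit combinations of the known algebraic formulas reproduce the large-$N$ law to any prescribed order, and the limiting angular density is infinitely differentiable. In class AI$^\dagger$, we prove the logarithmic repulsion of the ratio, the $|\theta|^3$ cusp of the angular density, and the $n^{-4}$ decay of its harmonics for every $N\ge3$ and for $N=\infty$. These properties were previously derived for $N=3$.

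## I. Introduction

Local spectral correlations of chaotic quantum systems are described by random matrices [1]. For open systems the spectra are complex, and three kinds of bulk statistics are observed: those of classes A, AI$^\dagger$, and AII$^\dagger$ [2]. They are commonly distinguished by the complex spacing ratio $\eta=re^{i\theta}$ of Sá, Ribeiro, and Prosen [3]. Small matrices approximate its large-$N$ distribution poorly, so the dependence on $N$ matters.

In class A, the density $p_N(\eta)$ conditioned on a reference eigenvalue at the origin is known for all $N$ and converges exponentially fast [4,5]. For the other two classes, Xiao, Chen, and Ryu found the joint eigenvalue densities [6]. They also obtained the $s^3\log(1/s)$ law of the nearest-neighbor spacing in class AI$^\dagger$ at each finite $N$. Bulk pair correlations were derived by the replica method [7].

The closest earlier work is that of Kawabata [8]. It gives an algebraic expression for $p_N$ in class AII$^\dagger$ at finite $N$. In class AI$^\dagger$, it gives an elliptic-integral representation of $p_3$ and extracts its singularities. The large-$N$ limit is posed there as an open problem, and the approach to it is studied numerically.

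In this work, we prove that in both classes there are integrable functions $p_\infty,q_2,q_3,\dots$ on the unit disk such that, for every $m$,

$$
\Big\|\,p_N-p_\infty-\sum_{j=2}^{m}\frac{q_j}{N^j}\,\Big\|_{L^1}=O(N^{-m-1}).\tag{1}
$$

There is no $1/N$ term, although the eigenvalue density at the origin has one. In class AII$^\dagger$, the angular harmonics of $p_\infty$ decay faster than any power. In class AI$^\dagger$, for every $3\le N\le\infty$, there are constants $B_N,D_N>0$ such that, as $r\to0$ and $n\to\infty$,

$$
\begin{aligned}
\Pr(|\eta|<r)&=\tfrac{\pi}{2}B_N\,r^4\log(1/r)+O(r^4),\\
\Pr(|1-\eta|<r)&=\tfrac{\pi}{4}D_N\,r^4\log(1/r)+O(r^4),\\
\langle\cos n\theta\rangle&=-4\pi D_N\,n^{-4}+O(n^{-4-c}),
\end{aligned}\tag{2}
$$

with an absolute $c>0$. Moreover, $B_N-B_\infty$ and $D_N-D_\infty$ are $O(N^{-2})$.

We use three existing tools. The Kac-Rice formula was applied to single eigenvectors in Refs. [9,10], and we apply it to invariant subspaces. Zonal polynomials control averages of characteristic polynomials, as in Ref. [11]. The passage from polynomial approximations in $1/N$ to an asymptotic expansion follows the polynomial method of Refs. [12,13]. An analogous cancellation of the leading correction was found by Nishigaki for real spacing ratios in the circular unitary ensemble [14].

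Section II introduces the ensembles, and Sec. III the ratio distribution. Section IV proves Eq. (1). Sections V and VI treat classes AII$^\dagger$ and AI$^\dagger$, and Sec. VII concludes. Three technical estimates are proved in the appendices.

## II. Gaussian ensembles of the threefold way

Set $(\beta,d)=(1,1)$ in class AI$^\dagger$ and $(4,2)$ in class AII$^\dagger$. Let $V_N$ be the space of complex $dN\times dN$ matrices that are symmetric or antisymmetric, respectively. Correspondingly, let $J=I_N$ or $I_N\otimes i\sigma_y$, and let $\operatorname{Det}$ be the determinant or the Pfaffian. We write $|H|^2=\operatorname{Tr}H^\dagger H/d$, and $\|H\|$ for the operator norm. Positive constants $C,c$ may change from line to line.

We draw $H\in V_N$ with density proportional to $e^{-|H|^2}$. Then $J^{-1}H$ is the Gaussian matrix of Ref. [8], and its $N$ different eigenvalues are the zeros of $\operatorname{Det}(H-zJ)$. Kramers pairs of eigenvalues or singular values are counted once. The law of $H$ is invariant under unitary congruence $H\mapsto U^THU$. The squared singular values have density proportional to $\prod_ae^{-\lambda_a}\prod_{a<b}|\lambda_a-\lambda_b|^\beta$, which gives [1]

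$$
\mathbb E|\operatorname{Det}H|^{2x}=\prod_{j=0}^{N-1}\frac{\Gamma(1+\beta j/2+x)}{\Gamma(1+\beta j/2)}\qquad(x>-1).\tag{3}
$$

Put $b_N=1+\beta(N-1)/2$. For a partition $\mu$, put $(x)_\mu=\prod_{(i,j)\in\mu}[x+j-1-\beta(i-1)/2]$. We use the following results of Faraut and Korányi [15].

* Under congruence, the polynomials on $V_N$ split into inequivalent irreducible spaces $\mathcal P_\mu$ of degree $|\mu|$, where $\mu$ has at most $N$ parts. For $f\in\mathcal P_\mu$ and Haar-distributed $U$, one has $\|f\|_G^2:=\mathbb E|f(H)|^2=(b_N)_\mu\,\mathbb E|f(U^TJU)|^2$.
* The reproducing kernel $K_\mu(X,Y)$ of $\mathcal P_\mu$ is a positive multiple of the zonal polynomial $Z_\mu$ in the eigenvalues of $XY^\dagger$. It satisfies $\det(1-XY^\dagger)^{-x/d}=\sum_\mu(x)_\mu K_\mu(X,Y)$.
* For nonzero $f\in\mathcal P_\mu$ and integer $\ell\ge0$, the function $\operatorname{Det}(H)^\ell f(H^{-1})$ has type $\mu^c=(\ell-\mu_N,\dots,\ell-\mu_1)$. It is a polynomial exactly when $\mu_1\le\ell$.

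Directly from the definition, $(b_N)_{(\ell^N)}/(b_N)_{\mu^c}=|(-\ell)_\mu|$. Thus, if $f=\sum f_\mu$ and $\operatorname{Det}(H)^\ell f(H^{-1})$ is a polynomial,

$$
\frac{\mathbb E|\operatorname{Det}(H)^\ell f(H^{-1})|^2}{\mathbb E|\operatorname{Det}H|^{2\ell}}
=\sum_{\mu_1\le\ell}\frac{\|f_\mu\|_G^2}{|(-\ell)_\mu|\,(b_N)_\mu}.\tag{4}
$$

Take $f(X)=\det(1-XA)^{\ell/d}$ with $A\in V_N$. The sum becomes $\sum|(-\ell)_\mu|K_\mu(A,A)/(b_N)_\mu$. A column of height $h$ contributes at least $2^{-h}N!/(N-h)!\ge(N/6)^h$ to $(b_N)_\mu$. Hence, in terms of the singular values $\sigma_a$ of $A$,

$$
\frac{\mathbb E|\operatorname{Det}(H-A)|^{2\ell}}{\mathbb E|\operatorname{Det}H|^{2\ell}}\le\prod_{a=1}^N\Big(1+\frac{6\sigma_a^2}{N}\Big)^{\ell}.\tag{5}
$$

## III. Complex spacing ratio

For an eigenvalue $z_i$ with nearest and next-to-nearest neighbors $z_{\rm NN}$ and $z_{\rm NNN}$, the ratio is

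$$
\eta_i=\frac{z_{\rm NN}-z_i}{z_{\rm NNN}-z_i}.\tag{6}
$$

### A. Origin-conditioned distribution

It is useful to replace $J$ by a general $S\in V_N$ of rank at least $3d$, and to call the zeros of $\operatorname{Det}(H-zS)$ eigenvalues. They are almost surely simple. As in Appendix A of Ref. [8], write $H=H_0+wS$ with $H_0\perp S$. The Gaussian variable $w$ is independent of $H_0$ and translates the eigenvalues $\xi_i$ of $H_0$. Therefore

$$
\Phi[S]:=\mathbb E\sum_i\delta^{(2)}(z_i)\,\delta_{\eta_i}
=\frac{|S|^2}{\pi}\,\mathbb E\sum_ie^{-|S|^2|\xi_i|^2}\delta_{\eta_i}.\tag{7}
$$

This measure on the unit disk depends only on the singular values of $S$. Measures are always compared in total variation.

Let $S_t$ be $J$ with its last $d\times d$ block multiplied by $t\in[0,1]$. We write $\Phi_N(t)=\Phi[S_t]$ and denote its normalized version by $p_{N,t}$. The distribution of interest is $p_N=p_{N,1}$.

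### B. Kac-Rice formula for $k$ eigenvalues

A set $\mathcal Y$ of $k$ eigenvalues corresponds to a $dk$-dimensional subspace. Its orthonormal frame $Q$ satisfies $HQ=SQM$ for some $M$, with $s=Q^TSQ$ invertible. Complete $Q$ to a unitary $U=(Q,Q_\perp)$ and write

$$
U^THU=\begin{pmatrix}a&H_{12}\\H_{21}&G\end{pmatrix},\qquad
U^TSU=\begin{pmatrix}s&S_{12}\\S_{21}&S_{22}\end{pmatrix}.
$$

The condition reads $M=s^{-1}a$ and $H_{21}=S_{21}M$. The set $\mathcal Y=\{z_1,\dots,z_k\}$ is the spectrum of $M$. Taking a Schur complement, the other eigenvalues are the zeros of $\operatorname{Det}(G-A(z))$, where

$$
A(z)=zS_{22}+S_{21}(M-z)s^{-1}S_{12}.\tag{8}
$$

Write $G-A(z)=H'-zS'$. Under $Q\mapsto Q+Q_\perp\delta$, the defect $H_{21}-S_{21}M$ changes to first order by $H'\delta-S'\delta M$. This map has real Jacobian $\prod_{i\le k}|\operatorname{Det}(G-A(z_i))|^{2\beta}$. The area formula gives, for bounded or nonnegative $F=F(H,\mathcal Y)$,

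$$
\mathbb E\sum_{|\mathcal Y|=k}F
=c_{N,k}\,\mathbb E_U\int_{V_k}da\;e^{-|a|^2-2|S_{21}M|^2}\,
\frac{\mathbb E_G\big[F\prod_{i}|\operatorname{Det}(G-A(z_i))|^{2\beta}\big]}{\mathbb E|\operatorname{Det}G|^{2\beta k}}.\tag{9}
$$

Here $U$ is Haar distributed and $G\in V_{N-k}$ is Gaussian. We denote the last ratio at $F=1$ by $\Psi$.

The constant $c_{N,k}$ is the product of three factors: the Grassmannian volume $\pi^{d^2k(N-k)}\prod_{j=1}^{dk}(j-1)!/(dN-j)!$, the Gaussian normalization $\pi^{-\dim V_k}(2/\pi d)^{d^2k(N-k)}$, and $\mathbb E|\operatorname{Det}G|^{2\beta k}$. The last factor telescopes by Eq. (3). Using the duplication formula when $d=1$, we find

$$
c_{N,k}=c_k\prod_{i=0}^{dk-1}\frac{(dN-dk+2i+2-d)!}{(dN-dk+i)!},\qquad|\log c_k|\le Ck^3.\tag{10}
$$

This is a polynomial in $N$ of degree $\dim V_k$, with $c_{N,1}=N/\pi$. For $k=1$ we have $da=|s|^2d^2z$ and $\mathbb E|s|^2=|S|^2/(Nb_N)$. The total mass of $\Phi[S]$ is therefore

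$$
\int d\Phi[S]=\frac{|S|^2}{\pi b_N}.\tag{11}
$$

## IV. Large-$N$ expansion

### A. Expansion to all orders

Call a sequence $x_N$ in a Banach space *tame* if $\|x_N\|\le N^C$ and, for every large integer $L$, there is a polynomial $P_L$ of degree at most $L^C$ with

$$
\|x_N-P_L(1/N)\|\le e^{-L}\qquad(L^C\le N\le e^L).\tag{12}
$$

Appendix B proves that $\Phi_N(\cdot)$ is tame for the supremum norm over $t\in[0,1]$. It also shows that the $j$th coefficient of $P_L$ is a polynomial in $t^2$ of degree at most $j$.

Every tame sequence has an asymptotic expansion $\sum_ja_jN^{-j}$, and the $j$th coefficient of $P_L$ is $a_j+O_j(e^{-L/2})$. To see this, let $P$ have degree at most $D$ and put $N_1=8D^2$. On $[0,1/N_1]$, Markov's inequality gives $\sup\|P'\|\le2D^2N_1\sup\|P\|$. Each point of this interval is within $N_1^{-2}$ of some $1/N$ with $N_1\le N\le N_1^2$. Hence, as in Ref. [12],

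$$
\sup_{[0,1/N_1]}\|P^{(j)}\|\le2(2D^2N_1)^j\max_{N_1\le N\le N_1^2}\|P(1/N)\|.\tag{13}
$$

Applied to $P_{L+1}-P_L$, this shows that the coefficients converge at the stated rate. Applied to $P_L$, it bounds each derivative by a power of $L$. Taylor's formula with $L=\lceil(2m+4)\log N\rceil$ then gives the expansion through order $m$, with error $N^{-m-1}(\log N)^{C_m}$. Expanding one order further removes the logarithm.

Dividing by the mass in Eq. (11), we obtain, uniformly in $t$,

$$
p_{N,t}\sim\sum_{j\ge0}\frac{g_j(t^2)}{N^j},\qquad\deg g_j\le j.\tag{14}
$$

The sequence $p_N=(\pi b_N/N)\Phi_N(1)$ is itself tame. Its coefficients $g_j(1)$ are integrable functions, because $L^1$ is closed in total variation. We set $p_\infty=g_0$.

### B. Two exact identities

The first identity expresses scale invariance. The normalized version of $\Phi[S]$ is symmetric and homogeneous of degree zero in the singular values of $S$, so its gradient vanishes at $S=J$. Varying these singular values in $[1/2,2]$ amounts, by congruence, to varying the covariance of $H$ at fixed $S=J$. Differentiating the Gaussian weight in Eq. (7) bounds the second derivatives by $N^C$. Thus $p_{N,t}-p_{N,1}=O(N^C(1-t)^2)$. Inserting $1-t=N^{-m}$ into Eq. (14), with $m$ arbitrarily large, gives

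$$
g_j'(1)=0\qquad\text{for all }j.\tag{15}
$$

The second identity relates consecutive sizes:

$$
\Phi_{N+1}(0)=\frac{\beta N}{2}\int_0^1d(t^2)\,(1-t^2)^{\beta N/2-1}\,\Phi_N(t).\tag{16}
$$

To prove it, note that the eigenvalues are the reciprocals of the nonzero eigenvalues of $H^{-1}S$. Let $X,S\in V_{N+1}$ have fixed squared singular values $x,y$, and let $\mathcal L(x,y)$ be the law of the spectrum of $XU^TSU$. By Schur orthogonality,

$$
\mathbb E[Z_\mu\overline{Z_\nu}]=\delta_{\mu\nu}\,c_\mu Z_\mu(x)Z_\mu(y),
$$

with $c_\mu$ independent of $x,y$. These moments determine the compactly supported law $\mathcal L(x,y)$.

Let $W$ be real symmetric ($\beta=1$) or quaternion Hermitian ($\beta=4$), with spectrum $x$ and Haar-distributed eigenvectors. Let $x'$ be the spectrum of its $N\times N$ corner. The product formula for zonal polynomials [1] gives $\mathbb E Z_\mu(x',0)\,Z_\mu(1^{N+1})=Z_\mu(x)Z_\mu(1^N,0)$. Consequently,

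$$
\mathcal L\big(x,(1^N,0)\big)=\mathbb E\,\mathcal L\big((x',0),1^{N+1}\big).
$$

Now take $X=H_{N+1}^{-1}$. Then $W^{-1}$ has density proportional to $e^{-\operatorname{tr}}$ on the positive cone, and so does its Schur complement. Hence $x'$ is distributed as the squared singular values of $H_N^{-1}$.

The right-hand side therefore describes the problem of size $N$, with $S$ equal to the corner of a matrix $U^TJU\in V_{N+1}$. This corner has singular values $(1^{N-1},t)$, where $t$ is the singular value of the complementary $d\times d$ block. Its law [1] is the one in Eq. (16), which proves the identity.

### C. Cancellation of the $1/N$ term

By Eq. (15), $g_1$ is constant and $g_2=q_2+(t^2-1)^2\chi$ for some signed measure $\chi$. Equation (16) makes $p_{N+1,0}$ an average of $p_{N,t}$. In this average, $t^2$ has mean $2/(\beta N)+O(N^{-2})$ and $t^4$ has mean $O(N^{-2})$. Therefore

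$$
p_{N+1,0}-p_{N,0}=-\frac{4\chi}{\beta N^3}+O(N^{-4}).
$$

Comparison with Eq. (14) gives first $g_1=0$ and then $g_2(0)=2\chi/\beta$. We arrive at

$$
p_{N,t}=p_\infty+\Big[(t^2-1)^2+\frac2\beta-1\Big]\frac{\chi}{N^2}+O(N^{-3}).\tag{17}
$$

This proves Eq. (1), with $q_2=(2/\beta-1)\chi$. In each class, the leading finite-size correction is thus proportional to the response to a deformation of one block of $J$.

The prefactor has opposite signs in the two classes. It vanishes formally at $\beta=2$, in line with the exponential convergence in class A. We have not proved that $\chi\ne0$, but the values tabulated in Ref. [8] suggest it. Taking the large-$N$ values of $\langle r\rangle$ reported there as limits, $N^2(\langle r\rangle_N-\langle r\rangle_\infty)$ at $N=10,20$ is about $-0.4$ in class AI$^\dagger$ and $+0.3$ in class AII$^\dagger$.

## V. Class AII$^\dagger$

Lagrange interpolation in $1/N$, applied to Eq. (1), gives for every $m\ge1$

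$$
p_\infty=\sum_{j=1}^m\frac{(-1)^{m-j}j^m}{j!\,(m-j)!}\;p_{jN}+O(N^{-m}).\tag{18}
$$

Since there is no $1/N$ term, we also have $p_\infty=(4p_{2N}-p_N)/3+O(N^{-3})$. These relations hold in both classes. In class AII$^\dagger$, each $p_{jN}$ is the rational function of $|\eta|^2$ and $|1-\eta|^2$ found in Ref. [8]. We thus obtain rational approximations of every order to the large-$N$ law.

The joint eigenvalue density is a Gaussian times a polynomial of degree at most $2(N-1)$ in each $z_i$ and each $z_i^*$ [6]. Hence $\langle\cos n\theta\rangle_N=0$ for $n>2(N-1)$. Apply Eq. (13) to the $n$th harmonic of $P_L$, with $L\approx n^c$ small enough that every node has $2N<n$. This yields

$$
|\langle\cos n\theta\rangle_\infty|\le Ce^{-n^c}.\tag{19}
$$

The limiting angular density is therefore infinitely differentiable.

## VI. Class AI$^\dagger$

Here $\beta=d=1$ and $S=I$. In the coordinates $H=O\operatorname{diag}(z)O^T$, Lebesgue measure is proportional to $\prod_{i<j}|z_i-z_j|^2\prod_id^2z_i\,dO$, where $dO$ is Haar measure on the complex orthogonal group [6]. We denote the spectral projectors by $\Pi_i$. The reference eigenvalue is $z_1=0$, and its two neighbors are $z_2,z_3$.

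### A. A well-conditioned pair

Fix $Y,\Lambda\ge2$. In this subsection, $\lesssim$ and $O(\cdot)$ allow a factor $(NY\Lambda)^C$ with absolute $C$.

Mark a pair of eigenvalues whose joint projector has norm at most $Y$. Using a Takagi basis for $s$, write this projector as $VV^T$, where $V^TV=I_2$ and the singular values of $V$ lie in $[1,\sqrt Y]$. Then $H=VWV^T+H''$ with $W\in V_2$. Given $V$ and $H''$, the density of $W$ is

$$
\varphi(W)\propto|\det\psi(W)|^2\,e^{-|VWV^T+H''|^2},
$$

where $\psi$ is the monic polynomial vanishing at the other $N-2$ eigenvalues.

After an affine change of variables, $\varphi$ has the form $|f(u)|^2e^{-|u|^2}$ with $f$ entire. Translations preserve this form. Cauchy's estimates therefore bound each derivative of such a normalized density by an absolute constant. Thus the derivatives of $\varphi$ that we need are $\lesssim1$. We multiply $\varphi$ by a smooth cutoff equal to one for $|W|\le Y\Lambda$ and zero for $|W|\ge2Y\Lambda$. This affects only matrices with $|H|>\Lambda$.

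In suitable linear coordinates $(w,x,y)$, the eigenvalues of $W$ are $w\pm\sqrt{xy}/2$. Suppressing $w$, the density of $\omega=xy$ is

$$
I_\varphi(\omega)=\int\varphi\Big(x,\frac\omega x\Big)\frac{d^2x}{|x|^2}
=2\pi\varphi(0,0)\log\frac1{|\omega|}+\text{const}+O(|\omega|^{1/2}).\tag{20}
$$

Indeed, on $|x|\ge|\omega|^{1/2}$ we may replace $\varphi(x,\omega/x)$ by $\varphi(x,0)$ with error $O(|\omega/x|)$. The other region is symmetric. Since $\omega\partial_\omega I_\varphi=I_{y\partial_y\varphi}$, and likewise for the conjugate derivative, Eq. (20) can be differentiated term by term.

With $\zeta=z-z'$ and $w=(z+z')/2$, the ordered pair $(z,z')$ thus has density

$$
\rho(z,z')=|\zeta|^2\Big[\alpha(w)\log\frac1{|\zeta|}+\tilde\alpha(w)+E(w,\zeta)\Big].\tag{21}
$$

Here $\alpha,\tilde\alpha$ are smooth. A derivative of $E$ of order $j$ in $\zeta$, and of bounded order in $w$, is $\lesssim|\zeta|^{1-j}$.

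Suppose first that the pair is $\{z_1,z_2\}$. Let $r_3\le\Lambda$ be the smallest modulus of the other eigenvalues; larger $r_3$ implies $|H|>\Lambda$. The contribution to $\Pr(|\eta|<r)$ is proportional to

$$
\int_{|z|<rr_3}\rho(0,z)\,d^2z=\frac\pi2\alpha(0)r_3^4\,r^4\log\frac1r+\text{const}\cdot r^4+O(r^{9/2}).
$$

Suppose next that the pair is $\{z_2,z_3\}$. Let $r_4$ be the smallest nonzero modulus of the other eigenvalues, with $r_4=\infty$ for $N=3$. The contribution to the density of $\eta$ is proportional to

$$
\int_{|z|<r_4}|z|^2\rho(\eta z,z)\,d^2z
=|1-\eta|^2\Big[D\log\frac1{|1-\eta|}+\text{const}\Big]+E_1(\eta),\tag{22}
$$

where $D=\int_{|z|<r_4}|z|^4\alpha(z)\,d^2z$ and $|\partial^jE_1|\lesssim|1-\eta|^{5/2-j}$.

Integration over the part of the disk with $|1-\eta|<r$ gives $\frac\pi4Dr^4\log(1/r)+\text{const}\cdot r^4+O(r^{9/2})$. For $n\ge2$, the Fourier series of the logarithm gives

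$$
\int_{|\eta|<1}|1-\eta|^2\log\frac1{|1-\eta|}\cos n\theta\,d^2\eta
=\frac{\pi}{n(n+1)(n+4)}-\frac{\pi}{n(n-1)(n+2)}.
$$

This equals $-4\pi n^{-4}+O(n^{-5})$. The constant in Eq. (22) does not contribute. The remainder $E_1$ contributes $O(n^{-9/2})$: split smoothly at $|1-\eta|\approx1/n$ and integrate by parts five times in $\theta$ on the outer part.

### B. Arbitrary finite $N$

Appendix C bounds the remaining pairs. Consider pairs with $|H|\le\Lambda$ and $\|\Pi_i+\Pi_j\|>Y$ for which either $|z_i-z_j|<1/X$ or both $\|\Pi_i\|,\|\Pi_j\|>X$. For $X\ge2$ and $0<\gamma<1$, their expected number is at most

$$
C_\gamma(N\Lambda)^C\,X^{\gamma-4}\,Y^{-1}.\tag{23}
$$

This bound also holds after conditioning at the origin. Indeed, the conditioned matrix in Eq. (7) is $H_0-\xi_iI$. It has the same gaps and projectors as $H_0+wI$, its norm is at least $|H_0|$, and $N|w|^2\le1$ with probability above $1/2$. Equation (7) also gives the conditioned bound $\Pr(|H|>\Lambda)\le CN^22^{N^2}e^{-\Lambda^2/2}$.

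Fix a small $\gamma$ and let $n_0$ exceed a large power of $N$. For $n_0\le n\le n_0^4$, choose

$$
r=1/n,\qquad\Lambda=10N\log n_0,\qquad Y=n_0^{22\gamma}.
$$

The event $|H|>\Lambda$ is then negligible. For the two probabilities in Eq. (2), pairs with projector norm above $Y$ are covered by Eq. (23) with $X=n/\Lambda$.

For the harmonic, we use Eq. (23) with $X=n^{1-\gamma}$. This leaves the event that $\|\Pi_2+\Pi_3\|>Y$ while, say, $\|\Pi_2\|\le X$. The other case is treated in the same way. Neither this event nor the ordering of neighbors depends on $\vartheta=\arg z_2$. Given all other coordinates, $\vartheta$ has density proportional to $T(\vartheta)e^{\kappa\cos(\vartheta-\vartheta_0)}$. Here $T\ge0$ is a trigonometric polynomial of degree at most $N$, and

$$
\kappa=2|z_2|\,|\operatorname{Tr}\Pi_2^\dagger(H-z_2\Pi_2)|\le4|H|^2X^2.
$$

The event $\kappa>n^{2-\gamma}$ implies $|H|>\Lambda$, so we may assume $\kappa\le n^{2-\gamma}$.

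Shifting the contour by $in^{\gamma/2-1}$ bounds the unnormalized $n$th Fourier coefficient by $C\exp(\kappa+N-n^{\gamma/2})\max T$. By the Remez inequality [16], the arc $|\vartheta-\vartheta_0|<1/n$ contributes at least $e^{\kappa-1}n^{-CN}\max T$ to the normalization. The ratio is negligible.

We now average the results of Sec. VI A over $V$ and $H''$. After multiplication by $n^4$, the total error is at most $(N\Lambda)^C(Y^Cn^{-1/2}+n^{5\gamma}/Y)$. For small $\gamma$ this is at most $N^Cn_0^{-\gamma}$.

The coefficients so obtained depend on $n_0$. However, the ranges belonging to $n_0$ and $n_0^2$ both contain $n_0^2$ and $n_0^4$. Comparing at these two points shows that the coefficients converge at a power rate as $n_0$ is repeatedly squared. We conclude that

$$
\begin{aligned}
n^4\Pr(|\eta|<1/n)&=\tfrac\pi2B_N\log n+B_N'+O(N^Cn^{-c}),\\
n^4\Pr(|1-\eta|<1/n)&=\tfrac\pi4D_N\log n+D_N'+O(N^Cn^{-c}),\\
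n^4\langle\cos n\theta\rangle&=-4\pi D_N+O(N^Cn^{-c}).
\end{aligned}\tag{24}
$$

The coefficients are bounded by $N^C$. After enlarging $C$, Eq. (24) therefore holds for all $N\ge3$ and $n\ge2$. In the first two lines, $n$ need not be an integer.

### C. Positivity of the coefficients

We show that, with an absolute $c>0$,

$$
p_N\ge c\,p_3\qquad(N\ge3).\tag{25}
$$

For $N\ge4$, use Eq. (9) with $k=3$. Restrict to $\|s\|\le C/\sqrt N$ and $\|s^{-1}\|\le C\sqrt N$. For large $C$ this event has probability at least $1/2$, since $\sqrt Ns$ converges in law to a Gaussian matrix. Write $s=g^Tg$ and $a=g^TWg$, and restrict to $|W|\le\delta/4$ for a small fixed $\delta$. Then $M$ is similar to $W$, and

$$
c_{N,3}\,da=c_{N,3}|\det s|^4\,dW\ge c\,dW.
$$

The exponential in Eq. (9) is bounded below, and $|A(z)|^2\le C\delta^2N$ for $|z|\le2\delta$.

Weight the law of $G$ by $|\det G|^6$ and put $h(z)=\det(G-A(z))/\det G$. Phase invariance gives $\mathbb Eh=1$, and Eq. (5) gives $\mathbb E|h|^6\le e^{C\delta^2}$. Hence $\mathbb E|h-1|^2\le C\delta^2$ on $|z|=2\delta$. By Cauchy's formula, $|h-1|\le1/2$ throughout $|z|\le\delta$ with probability at least $1/2$. On this event there is no further eigenvalue in that disk, and $\prod_i|h(z_i)|^2\ge1/64$.

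Thus $\Phi_N(1)$ dominates $c$ times the origin-conditioned ratio measure for Lebesgue measure on a fixed ball in $V_3$. By homogeneity, this measure is proportional to its Gaussian counterpart $p_3$. This proves Eq. (25).

Reference [8] gives $B_3=128/(9\pi)$ and $D_3=35/4-80/(3\pi)>0$. The first two lines of Eq. (24) now yield $B_N\ge cB_3$ and $D_N\ge cD_3$.

### D. $N=\infty$

Evaluate Eq. (24) at $n$ and $n^2$. Each of $B_N,B_N',D_N,D_N'$ then equals a linear functional of $p_N$ of norm $O(n^8)$, up to an error $O(N^Cn^{-c})$. Choose $n\approx e^{C_1L}$ and apply these functionals to $P_{C_2L}$, with $C_2\gg C_1\gg1$. This shows that the four sequences are tame.

The linear coefficient of $P_{C_2L}$ is $O(e^{-C_2L/2})$ by Eq. (1). Hence these sequences also have no $1/N$ term, and they converge with error $O(N^{-2})$. By Sec. VI C, $B_\infty$ and $D_\infty$ are positive.

Finally, fix a large $n$ and put $L=\lceil20\log n\rceil$. In Eq. (24), replace $p_N$ and the coefficients by their approximating polynomials. The error becomes a polynomial in $1/N$ that is at most $L^Cn^{-c}$ at the nodes of Eq. (13). The same bound therefore holds at $1/N=0$. This proves Eq. (2) for $N=\infty$.

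For $|\theta|\le\pi$, the sum $\sum_{n\ge1}n^{-4}\cos n\theta$ equals $\pi|\theta|^3/12$ plus a polynomial. For all $3\le N\le\infty$, the angular density on $(-\pi,\pi)$ is consequently

$$
p_{\theta,N}(\theta)=-\frac{\pi D_N}{3}|\theta|^3+\text{(a }C^3\text{ function)}.\tag{26}
$$

## VII. Conclusions

In classes AI$^\dagger$ and AII$^\dagger$, the origin-conditioned ratio distribution has a complete expansion in $1/N$ with no first-order term. Finite-size formulas can therefore be extrapolated with a known order of error. The angular cusp found for $N=3$ in Ref. [8] persists at $N=\infty$. It separates the limiting law of class AI$^\dagger$ from the smooth angular law of class AII$^\dagger$.

Our results concern the Gaussian ensembles conditioned at the origin. We have not obtained closed forms for $p_\infty$, $B_\infty$, or $D_\infty$. A proof that $\chi\ne0$ would show that the rate $N^{-2}$ is sharp.

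## Appendix A: Number of eigenvalues near the origin

Let $L$ be large, $L^2\le N\le e^L$, and $S=S_t$. Let $\mathcal N(R)$ count the eigenvalues in $|z|<R$. We show that, for a suitable constant $C_0$ and $R^2=C_0L$,

$$
\Pr[\mathcal N(R)<3]\le e^{-12L},\qquad\mathbb E\,9^{\mathcal N(2R)}\le e^{CL}.\tag{A1}
$$

Put $f(z)=\operatorname{Det}(H-zS)$ and $m=\mathbb E|f(0)|^2$. Let $\mathcal M(\varrho)$ be the geometric mean of $|f|$ on $|z|=\varrho$. Equations (5) and (3) give

$$
\mathbb E\mathcal M(\varrho)^2\le me^{6\varrho^2},\qquad\mathbb E|f(0)|^{-1}\le N^Cm^{-1/2}.
$$

Jensen's formula gives $81^{\mathcal N(2R)}\le\mathcal M(162R)/|f(0)|$. Taking square roots and applying the Cauchy-Schwarz inequality proves the second bound.

For the first bound, let $|z|=R$ and $T=H-zS$. We use $|\det T|^{-2}=\mathbb E_q\|Tq\|^{-2dN}$, with $q$ uniform on the unit sphere. For fixed $q$, the vector $x=Tq$ is Gaussian in a subspace of dimension $\nu=dN-d+1$. Its density is at most $(2/\pi d)^\nu e^{-\|x+zSq\|^2}$.

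The average of $e^{-2\operatorname{Re}x^\dagger zSq}$ over directions of $x$ is at most $e^{R^2\|x\|^2/\nu}\le e^{\|x\|^2/2}$. Also, $\mathbb E_qe^{-R^2\|Sq\|^2}\le4e^{-R^2}$, since $S$ differs from $J$ in one block. Radial integration over $\|x\|\ge\delta$ gives, for $0<\delta<1$,

$$
\mathbb E\big[|f(z)|^{-2d};\ \sigma_{\min}(T)\ge\delta\big]
\le\frac{C(2/d)^\nu}{\Gamma(\nu)}\,\delta^{-2}e^{-R^2}
\le N^C\delta^{-2}e^{-R^2}m^{-d}.
$$

The last step uses $m=(N+1)!/2^N$ for $d=1$ and $m=(2N-1)!!$ for $d=2$.

After any unitary congruence, a diagonal $d\times d$ block of $T^{-1}$ is the inverse of a shifted standard Gaussian, by the Schur complement formula. Polarization gives $\Pr[\sigma_{\min}(T)<2\delta]\le N^C\delta^2$. Using a $\delta$-net, we have $\sigma_{\min}\ge\delta$ on the whole circle except with probability $N^C\delta$.

Take $\delta=e^{-CL}$. By the inequality of arithmetic and geometric means and Markov's inequality, outside an event of probability $e^{-12L}$,

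$$
\mathcal M(R)^{2d}\ge m^de^{R^2-CL},\qquad\mathcal M(1)^{2d}\le m^de^{CL},
$$

with $C$ independent of $C_0$. If $\mathcal N(R)<3$, Jensen's formula gives $\mathcal M(R)\le R^2\mathcal M(1)$. This is impossible for large $C_0$.

## Appendix B: Polynomial approximation in $1/N$

Let $L^C\le N\le e^L$, with $R$ as in Appendix A. We call a quantity *moderate* if it is at most $\exp(L^C)$, where $C$ may depend on parameters already chosen.

**Localization.** Replace $\delta^{(2)}(z_i)$ in Eq. (7) by the normalized indicator of $|z_i|<e^{-4L}$. This costs $O(N^{5/2}e^{-4L})$. Next, compute the ratios using only the set $\mathcal Z$ of eigenvalues in $|z|<2R$. By Eq. (A1), this costs $O(e^{-3L})$.

We are left with $\mathbb E\mathcal F(\mathcal Z)$. The measure-valued function $\mathcal F$ does not depend on $N$ or $t$, and its norm is at most $|\mathcal Z|e^{8L}$. We set it to zero on sets of fewer than three points. Möbius inversion gives

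$$
\mathcal F(\mathcal Z)=\sum_{\mathcal Y\subset\mathcal Z}F(\mathcal Y),\qquad
F(\mathcal Y)=\sum_{\mathcal X\subset\mathcal Y}(-1)^{|\mathcal Y\setminus\mathcal X|}\mathcal F(\mathcal X).
$$

The terms with $|\mathcal Y|>K$ contribute at most $e^{9L}\mathbb E[3^{|\mathcal Z|};|\mathcal Z|>K]\le e^{CL}3^{-K}$. We may therefore take $K=O(L)$. It remains to approximate Eq. (9) for each $k\le K$, with $\|F\|\le e^{CL}$.

**Cutoffs.** Let $v$ be the last $d$ rows of $Q$, and introduce

$$
\varepsilon=N^{-1/2},\qquad u=\varepsilon t,\qquad(s,a,v)=\varepsilon(\hat s,\hat a,\hat v).
$$

Different eigenspaces are orthogonal for the form $S$. Thus $Qs^{-1}Q^T=\sum_iQ_is_i^{-1}Q_i^T$, where $Q_i,s_i$ refer to single eigenvalues. By Eqs. (9) and (5) with $k=1$, the expected number of eigenvalues in $\mathcal Z$ with $|s_i|<x$ is at most $e^{CL}x^2$. There are at most $e^{CL^2}$ subsets $\mathcal Y$, so we may discard $\|\hat s^{-1}\|>e^{L^3}$.

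On the remaining set, all but $O(k)$ singular values of $A(z_i)$ are at most $2R$. Hölder's inequality and Eq. (5) give

$$
\Psi\le e^{CL^5}(1+\|M\|)^{CL^2},\tag{B1}
$$

even if every $A(z_i)$ is doubled. Since $\|M\|\le e^{2L^3}\|a\|$, the integral over $a$ in Eq. (9) is moderate, even with half of the Gaussian exponent.

The entries of $\hat s$ and $\hat v$ have uniformly sub-Gaussian tails, by concentration on the unitary group. We may thus restrict to $\|\hat s\|,\|\hat v\|\le L_2$, with $L_2$ a large power of $L$. For $N\ge L_2^4$,

$$
S_{21}^\dagger S_{21}=1-(1-t^2)v^\dagger v-s^\dagger s\ge\tfrac12.\tag{B2}
$$

The Gaussian factor then lets us restrict to $\|M\|\le L_2$ as well. The resulting domain $\Omega$ of $(\hat s,\hat a,\hat v)$ has moderate volume. Neither $\Omega$ nor $F$ depends on $\varepsilon$ or $u$, because $M=\hat s^{-1}\hat a$.

**The measure.** We use the distributions of truncated Haar matrices [1,17]. The matrix $v$ has density proportional to $\det(1-v^\dagger v)^{d(N-k-1)}$. Put $w=(1-v^\dagger v)^{1/2}$, and let $J_1$ be one block of $J$. Then $s=w^T\tilde sw+t\,v^TJ_1v$, where $\tilde s$ is independent of $v$ and has density proportional to

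$$
\det(1-\tilde s^\dagger\tilde s)^{[\beta(N-2k)/2-1]/d}.
$$

By Hua's integrals, each normalizing prefactor is a moderate constant times one factor $N+O(k)$ per complex dimension. Together with Eq. (10) and the rescaling, these prefactors give a polynomial in $\varepsilon^2$.

We have $\tilde s=\varepsilon\,(w^T)^{-1}(\hat s-u\,\hat v^TJ_1\hat v)w^{-1}$, and the Jacobian from $\tilde s$ to $s$ is a power $O(k)$ of $\det w$. Every log-determinant above is divisible by $\varepsilon^2$, which compensates its exponent of order $\varepsilon^{-2}$. The Gaussian exponent in Eq. (9) is a polynomial in $\varepsilon,u$ by Eq. (B2). On $\Omega$, all these factors therefore extend to moderate holomorphic functions of $(\varepsilon,u)$ in a polydisk of radius $\varepsilon_0=L^{-C}$.

**The determinant average.** Apply Eq. (4) at size $N-k$, with $\ell=\beta k$ and $f(X)=\prod_i\det(1-XA(z_i))^d$. All terms are nonnegative. The terms with $|\mu|>j_0$ sum to at most $4^{-j_0}$ times the bound (B1). We discard them, taking $j_0$ to be a large power of $L$.

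For $|\mu|=j\le j_0$, the projection onto $\mathcal P_\mu$ acts on the $2j$ tensor indices by a central idempotent of the symmetric group, by Schur-Weyl duality. Hence $\|f_\mu\|_G^2$ is a linear combination of products of traces

$$
\operatorname{Tr}\big[A(z_{i_1})^\dagger A(z_{i_2})A(z_{i_3})^\dagger\cdots\big],
$$

with $2j$ matrices in each product. The coefficients do not depend on $N$. Their absolute values sum to at most $(Ckj)^{Cj}$.

Attach one factor $\varepsilon$ to each matrix. By Eq. (8),

$$
\varepsilon A(z)=Q_\perp^T\big[z\,\varepsilon S+SQ(M-z)\hat s^{-1}Q^TS\big]Q_\perp.
$$

Let $e$ consist of the last $d$ coordinate vectors. Then

$$
\begin{aligned}
\varepsilon S&=\varepsilon J+(u-\varepsilon)eJ_1e^T,& SQ&=JQ+(u-\varepsilon)eJ_1\hat v,\\
e^TQ&=\varepsilon\hat v,& Q^TJQ&=\varepsilon\hat s-\varepsilon(u-\varepsilon)\hat v^TJ_1\hat v.
\end{aligned}
$$

Using $Q_\perp Q_\perp^\dagger=1-QQ^\dagger$, each trace becomes a polynomial in $\varepsilon,u$ with moderate coefficients. The only term containing $\operatorname{Tr}1=d\varepsilon^{-2}$ carries at least two further factors of $\varepsilon$. The remaining factor $N^j/(b_{N-k})_\mu$ is holomorphic and moderate once $\varepsilon_0$ is a sufficiently small inverse power of $L$.

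**Taylor truncation.** We integrate over $\Omega$ and truncate the Taylor series at a degree equal to a large power of $L$. For $\varepsilon,u\le\varepsilon_0/2$, this gives the accuracy required in Eq. (12).

The integrand and $\Omega$ have two symmetries. Changing the signs of $\varepsilon,u,\hat s,\hat a,\hat v$ together leaves the original variables fixed. The substitution $(u,\hat v)\mapsto(-u,i\hat v)$ is a unitary congruence of the last block. The integrated polynomial is therefore even in both $\varepsilon$ and $u$. It is a polynomial in $1/N$ and $t^2/N$, as claimed in Sec. IV A.

## Appendix C: Ill-conditioned pairs in class AI$^\dagger$

We prove Eq. (23). Here $\lesssim$ allows a factor $(N\Lambda)^C$.

In Eq. (9) with $k=2$, the measure $da$ is proportional to $|\det s|^4\delta^{(2)}((sM)_{12}-(sM)_{21})\,dM$. Bring $M$ to Schur form, with diagonal $(z,z')$ and $\zeta=z-z'$. The Jacobian is proportional to $|\zeta|^2$, and the law of $s$ is unchanged. The constraint fixes $M_{12}=\zeta s_{12}/s_{11}$. Up to a constant, $da$ becomes

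$$
|\det s|^4\,|s_{11}|^{-2}\,|\zeta|^2\,d^2z\,d^2z'.\tag{C1}
$$

Put $\varrho^2=|s_{11}|^2+|s_{12}|^2$, so that $|\det s|\le\varrho\le1$. The eigenvectors of $M$ are $(1,0)$ and $(s_{12},-s_{11})$. Therefore

$$
\|\Pi\|=\frac1{|s_{11}|},\qquad
\|\Pi'\|=\frac{\varrho^2}{|s_{11}\det s|},\qquad
\|\Pi+\Pi'\|=\|s^{-1}\|.
$$

The conditions $|H|\le\Lambda$ and $\|\Pi+\Pi'\|>Y$ imply $|\zeta|\le2\Lambda|s_{11}|/\varrho$ and $|\det s|<1/Y$.

In $A(z)$ and $A(z')$, the second term of Eq. (8) has rank one. Its norm is at most $|\zeta|\|\Pi'\|\le2\Lambda\varrho/|\det s|$ and $|\zeta|\|\Pi\|\le2\Lambda/\varrho$, respectively.

By invariance under diagonal phases, $\mathbb E|\det(G-A)|^4$ is a polynomial with nonnegative coefficients in the squared singular values of $A$. Its degree is at most two in each. The Cauchy-Schwarz inequality thus gives

$$
\Psi\lesssim\frac{\sqrt{\mathcal I(|z|^2+1)\,\mathcal I(|z'|^2+1)}}{|\det s|^2\,\mathcal I(0)},\qquad
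\mathcal I(x)=\mathbb E|\det(G-\sqrt x)|^4.\tag{C2}
$$

Let $N\ge6$ and $\kappa=(N-5)/2$. The density of $s$ is at most $N^C\det(1-s^\dagger s)^\kappa$. Define

$$
h(x)=\min_{0<\tau\le1}[x(1+\tau)-\kappa\log\tau]
=\begin{cases}2x&(x\le\kappa),\\x+\kappa+\kappa\log(x/\kappa)&(x>\kappa).\end{cases}
$$

This function is increasing and convex in $\log x$. The trace inequality of von Neumann and Weyl's inequalities between eigenvalues and singular values give

$$
e^{-2|M|^2+|sM|^2}\det(1-s^\dagger s)^\kappa\le e^{-h(|z|^2)-h(|z'|^2)}.\tag{C3}
$$

The exponential on the left is the one in Eq. (9).

The duality in Corollary 3.1 of Ref. [11] states that

$$
\mathcal I(x)=C\int_{(0,\infty)^2}(\lambda_1-\lambda_2)^4\prod_{j=1}^2(x+\lambda_j)^{N-2}\lambda_je^{-2\lambda_j}\,d\lambda_j,
$$

with $C$ independent of $N$. For $1\le x\le\Lambda^2+1$, it follows that

$$
\sqrt{\mathcal I(x)}\le C\sup_{y\ge x}y^{2\kappa+10}e^{2x-2y}\lesssim(\kappa/e)^{2\kappa}e^{h(x)}.
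$$

By Eq. (3), $\mathcal I(0)\ge N^{-C}(\kappa/e)^{4\kappa}$. Since $h(x+1)\le h(x)+2$, the exponential factors in Eqs. (C2) and (C3) cancel. The expected number of pairs is therefore

$$
\lesssim\int d\mathfrak m(s)\,|\det s|^2|s_{11}|^{-2}\int|\zeta|^2\,d^2z\,d^2z',\tag{C4}
$$

where $\mathfrak m$ is Lebesgue measure on $\|s\|\le1$. For $N=3,4,5$, Eq. (C4) follows directly from Eq. (C2), with $\mathfrak m$ the law of $s$.

In all cases, $\mathfrak m$ has bounded mass, and $(s_{11},s_{12})$ has bounded density on $|s_{11}|\le1/2$. For the small sizes, this holds because $s_{11}$ has density proportional to $(1-|s_{11}|^2)^{(N-3)/2}$. Conditionally, $s_{12}/\sqrt{1-|s_{11}|^2}$ is a coordinate of a uniform unit vector in $\mathbb C^{N-1}$.

If both projector norms exceed $X$, then $|s_{11}|<1/X$ and $|\det s|^2\le\varrho^2/(XY|s_{11}|)$. The inner integral in Eq. (C4) is $\lesssim|s_{11}|^4/\varrho^4$. We are left with

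$$
\frac1{XY}\int_{|s_{11}|<1/X}\frac{|s_{11}|}{\varrho^2}\,d\mathfrak m\le\frac{C\log X}{X^4Y}.
$$

If instead $|\zeta|<1/X$, the inner integral is $\lesssim X^{\gamma-4}(|s_{11}|/\varrho)^\gamma$. We also have $|\det s|^2\le1/Y$, and $|s_{11}|^{\gamma-2}\varrho^{-\gamma}$ is integrable. Both cases give Eq. (23).
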